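\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\title{Retarded screening and pair binding in doped fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Coulomb repulsion that is screened with a delay by a surrounding metal binds electrons into pairs on a molecule. The response of the metal is an arbitrary sum of plasmon poles. We obtain the low-lying spectrum in closed form, with a controlled remainder, both at weak coupling and, for a large number of spin components, at any coupling. In either limit the effective interaction in C$_{60}^{3-}$ is attractive if and only if the static interaction vanishes on the six charge patterns of the $t_{1u}$ shell. The attraction is then minus a sum of squares, occurs at every odd filling, and survives a residual repulsion that we compute. For C$_{60}$ in a tight Drude cavity the retarded interaction binds pairs, although it is repulsive at every imaginary frequency and neither its bare nor its static limit does so.
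\end{abstract}
\maketitle

The $A_3$C$_{60}$ superconductors are built from molecules that hold three electrons in a triply degenerate $t_{1u}$ shell. The band derived from this shell is a few tenths of an eV wide, the plasma energy is about 1 eV, and the $\pi$ levels of one molecule extend over some 15 eV. The interaction felt by the conduction electrons is measured by
\begin{equation}
U_n=E_{n+1}+E_{n-1}-2E_n ,
\end{equation}
where $E_n$ is the ground state energy of a molecule with $n$ added electrons. If $U_3<0$, two C$_{60}^{3-}$ ions gain energy by transferring an electron, and pairs are bound.

Chakravarty, Gelfand and Kivelson \cite{CGK} found such binding in the Hubbard model at second order in the repulsion. Goff and Phillips \cite{GP} found that interactions of longer range destroy it. Lammert {\it et al.} \cite{LRCKS} then proposed that it is restored by the metal, which screens slow processes but not fast ones. They modeled the interaction by a step function of frequency and summed the second-order diagrams numerically. The singlet interaction changed sign at an on-site repulsion of 7--8 eV, where the expansion has no small parameter.

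Later work has cast doubt on that expansion. Quantum Monte Carlo calculations find no pair binding in the C$_{60}$ Hubbard model \cite{Lin}, most recently with high precision at $U=2t$ \cite{HLM}. Density matrix renormalization group calculations find binding in the $t$-$J$ model \cite{JK}, but do not resolve it in the Hubbard model \cite{RK}. All of these use instantaneous interactions. It has also been argued that the higher subbands do little to reduce the repulsion \cite{GZ}. To our knowledge, there has been no controlled calculation in which retarded screening binds a pair on C$_{60}$.

Here we give such a calculation in two limits. One is weak coupling. The other is a large number of spin components, where the Coulomb energy may be arbitrarily large compared with both the hopping and the plasma energy. In both limits we keep the full frequency dependence and find a necessary and sufficient condition for $U_3<0$. When it holds, the sum over diagrams reduces to Eq.~(\ref{v}) below, whose sign is evident for any molecule.

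The physical picture is simple. An electron together with its screening charge has no static field, but it is polarizable. Two such objects feel a van der Waals force, and for time-reversed partners this force is attractive. Fluctuation forces of this type \cite{CP} are known in the electron gas \cite{RZK}. It is also known that retardation helps to bind two electrons in an empty band \cite{bipolaron}, and that second-order terms can bind a pair whose direct repulsion vanishes by symmetry \cite{Cini}. The task here is to fix the sign in the presence of a filled core and a degenerate, partly filled shell.

{\bf Model of retarded screening.}
Let $h$ be a real hopping matrix on the sites $x$ of a molecule. We measure energy from a $d$-fold level, the shell, and set $\hbar=1$. The levels below the shell form a filled core. The real shell orbitals $\psi_a(x)$ are assumed to carry an absolutely irreducible representation of the point group, which is also a symmetry of the interaction. For C$_{60}$ we have $d=3$, with 30 orbitals below the shell and 27 above. No other property of the two hopping integrals is used.

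Let $h_\sigma$ be the hopping energy of spin $\sigma$ and $q_{x\sigma}$ its occupation of site $x$, both relative to the core. Let $P$ project on the ground states of $h_\up+h_\dn$. We collect the amplitudes $\psi_a(x)$ into a $d$-component vector $\psi_x$. Then $\hat\rho_{x\sigma}=Pq_{x\sigma}P$ is the one-body operator with matrix $\rho_x=\psi_x\psi_x^T$. The entries of $\rho_x$, as functions of $x$, span the space ${\cal D}$ of {\em shell densities}. For C$_{60}$ this is the six-dimensional space $A_g+H_g$.

At imaginary frequency the screened interaction is the site matrix
\begin{equation}
V(i\omega)=V_{\rm lo}+\sum_k\gamma_k\gamma_k^T\,\frac{\omega^2}{\omega^2+\omega_k^2}.
\label{kernel}
\end{equation}
The real vectors $\gamma_k$ are arbitrary, provided the bare interaction $V_{\rm hi}=V(i\infty)$ is finite. The plasmon frequencies $\omega_k$ are bounded above and away from zero. We take $V_{\rm lo}$ positive semidefinite, so that no attraction is put in by hand, and $V(i\omega)$ positive definite for $\omega\neq0$. Equation (\ref{kernel}) results from integrating out the oscillators $b_k$ in
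\begin{equation}
H=\sum_\sigma h_\sigma+\tfrac12\,q\cdot V_{\rm lo}\,q+\sum_k\omega_kB_k^\dagger B_k,
\qquad B_k=b_k+\frac{\gamma_k\cdot q}{\sqrt{2\omega_k}} .
\label{H}
\end{equation}
The total charge is $q=\bar q+g(q_\up+q_\dn)$, and we consider two limits.

(I) {\it Weak coupling.} Here $\bar q=0$ and $g\to0$, so the interaction is $g^2V$.

(II) {\it Many components.} We add $N$ spin components $f$, each with just enough electrons to fill its core, in a state symmetric under their permutations. Here $\bar q=g\sum_fq_f$ and $g^2=1/N\to0$. The strength of $V$ is arbitrary.

We call the screening {\em complete} if
\begin{equation}
V_{\rm lo}\,{\cal D}=0 .
\label{complete}
\end{equation}
For C$_{60}$ this restricts only six of the sixty static modes. To describe the neighborhood of complete screening we allow a residual repulsion, $V_{\rm lo}\to V_{\rm lo}+g^2V_{\rm r}$.

The plasmons and the extra components form a bath with Hamiltonian $H_B$. Its ground state is unique and gapped; this is obvious in limit I and is shown below in limit II. We include this state in $P$ and set its energy to zero. For small $g$ the low-lying spectral projector ${\cal P}$ of $H$ is analytic \cite{Kato}. The exact low-lying energies are the eigenvalues of
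\begin{equation}
H_{\rm eff}={\cal U}^\dagger H{\cal U},\qquad {\cal U}={\cal P}P(P{\cal P}P)^{-1/2},
\end{equation}
which has all the symmetries of $H$. It is useful to give the two spins separate couplings and write $H_{\rm eff}=\sum H_{ij}\,g_\up^ig_\dn^j$.

We need one consequence of symmetry, which we call the {\em spin rule}. Suppose that at some order in $g=g_\up=g_\dn$ the operator $H_{\rm eff}$ consists of $K_\up+K_\dn$, with $K_\sigma$ acting on one spin, and a two-body interaction $v$ between opposite spins. Then it equals $\sum_{i<j}v_{ij}$, summed over all pairs of electrons, up to a term linear in $n$.

To see this, subtract $\sum v_{ij}$. The rest is invariant under spin rotations and again has the form $K_\up+K_\dn$. Its constant and one-body parts are linear in $n$ by Schur's lemma; subtract them too. If the lowest remaining normal-ordered term is $j$-body, the remainder annihilates all states with $j-1$ up electrons and one down electron. By spin rotation it annihilates the fully polarized $j$-electron states as well. Hence the $j$-body term is zero.

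{\bf Terms removed by static screening.}
Assume Eq.~(\ref{complete}), at first with $V_{\rm r}=0$. For every $\rho\in{\cal D}$, Eq.~(\ref{H}) gives
\begin{equation}
\rho\cdot\frac{\partial H}{\partial q}=[\Theta_\rho,H],\qquad
\Theta_\rho=\sum_k\frac{\rho\cdot\gamma_k}{\sqrt{2\omega_k}}\,(b_k-b_k^\dagger).
\label{ward}
\end{equation}
Thus a static shell density is removed exactly by a Lang-Firsov displacement of the oscillators \cite{LF}.

Now differentiate with respect to $g_\dn$ at $g_\dn=0$:
\begin{equation}
\partial H_{\rm eff}={\cal U}^\dagger\Big(q_\dn\cdot\frac{\partial H}{\partial q}\Big){\cal U}
+[H_{\rm eff},\,{\cal U}^\dagger\partial{\cal U}] .
\end{equation}
At this point ${\cal U}$ does not act on the down electrons, so $q_\dn$ may be replaced by $\hat\rho_\dn$. By Eq.~(\ref{ward}) the first term is then also a commutator with $H_{\rm eff}$. Therefore
\begin{equation}
\sum_iH_{i1}\,g_\up^i=\Big[\sum_iH_{i0}\,g_\up^i,\;Z(g_\up)\Big],
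\label{comm}
\end{equation}
where $Z$ is analytic, conserves $n_\up$, and acts only on down electrons when $g_\up=0$.

Setting $g_\up=0$ gives $H_{01}=0$, and by symmetry $H_{10}=0$. The right side of Eq.~(\ref{comm}) is then $O(g_\up^3)$, so $H_{11}=H_{21}=H_{12}=0$. The spin rule now shows that $H_{20}$ and $H_{30}$ are linear in $n_\up$. They therefore commute with $Z$, which gives $H_{31}=H_{13}=0$. Through order $g^4$, only $H_{22}$ couples the two spins. The argument does not require a harmonic bath, so it holds at every $N$.

In terms of diagrams, we have eliminated the direct term, the bubble and the vertex corrections. Each has a line that carries zero frequency. The rule of Ref.~\cite{LRCKS} that second-order terms escape screening thus applies only to the ladder and the crossed ladder.

The residual repulsion adds $\frac12\delta\,q\cdot V_{\rm r}q$ to $H$, with $\delta=g^2$. Through order $g^4$, the only new term coupling the spins is proportional to $\delta g_\up g_\dn$. In it each spin appears once and acts as a static charge $\rho\in{\cal D}$. Such a charge displaces the oscillators without changing the distribution of $\bar q$. To first order in $\delta$ its energy is $\delta(\langle\bar q\rangle\cdot V_{\rm r}\rho+\frac12\rho\cdot V_{\rm r}\rho)$. The new term is therefore $g^4\hat\rho_\up\cdot V_{\rm r}\hat\rho_\dn$.

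{\bf The remaining interaction.}
We compute $H_{22}$ for a harmonic bath with kernel $V$ obeying Eq.~(\ref{complete}). With $q=g_\up q_\up+g_\dn q_\dn$, integrating out the bath gives
\begin{equation}
M\equiv Pe^{-\beta H}P=P\,T\exp\Big[-\frac12\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\,
q(\tau)\cdot V(\tau-\tau')\,q(\tau')\Big]P .
\label{M}
\end{equation}
Here $V(\tau)$ is a delta function plus an exponentially decaying part. We also have $M=(P{\cal U})\,e^{-\beta H_{\rm eff}}(P{\cal U})^\dagger$, up to terms whose Taylor coefficients decay exponentially in $\beta$. Through third order, $H_{\rm eff}$ is a multiple of the identity at fixed $n_\up$ and $n_\dn$. Hence the coefficient of $g_\up^2g_\dn^2$ in $\ln M$ is $-\beta H_{22}+O(1)$. By Eq.~(\ref{M}), the same coefficient is
\begin{equation}
\tfrac12\,P\,T{\cal A}^2P-\tfrac12(P{\cal A}P)^2,\qquad
{\cal A}=\int\!\!\int d\tau\,d\tau'\,q_\up(\tau)\cdot V(\tau-\tau')\,q_\dn(\tau').
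\end{equation}

Since $\int V(\tau)\,d\tau$ annihilates ${\cal D}$, only the ends of the time interval contribute to $P{\cal A}P$, which is $O(1)$. The first term contains one factor $P\,Tq_x(\tau)q_y(0)P$ for each spin. As $\tau\to\pm\infty$ this factor tends exponentially to $\hat\rho_x\hat\rho_y$ or $\hat\rho_y\hat\rho_x$. These limits lie in ${\cal D}$ in both indices and are annihilated in the same way. The integral over relative times therefore converges, the ends contribute $O(1)$, and Fourier transformation gives
\begin{equation}
H_{22}=-\frac12\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,
V_{xx'}(i\omega)V_{yy'}(i\omega)\,\chi^\up_{xy}(i\omega)\,\chi^\dn_{x'y'}(-i\omega).
\label{H22}
\end{equation}
Repeated site indices are summed, and
\begin{equation}
\chi_{xy}(i\omega)=P\big[q_x(h_\sigma-i\omega)^{-1}q_y+q_y(h_\sigma+i\omega)^{-1}q_x\big]P .
\end{equation}
Equation (\ref{H22}) is an operator form of the Casimir-Polder formula.

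Let $\xi_m$ be the eigenvalues of $h$, and let $F_y$ be the one-body operator with matrix elements $(q_y)_{mm'}/(\xi_m-\xi_{m'}-i\omega)$. Then $\chi_{xy}=P[q_x,F_y]P$. A commutator of one-body operators is again one-body. Thus $\chi_{xy}$ is the polarizability $\Pi_{xy}(i\omega)$ of the core plus a one-body operator in the shell. Its matrix is $X_{xy}+iY_{xy}$, where
\begin{equation}
X_{xy}=\Big(\frac{h}{h^2+\omega^2}\Big)_{xy}(\psi_x\psi_y^T+\psi_y\psi_x^T),\qquad
Y_{xy}=\Big(\frac{\omega}{h^2+\omega^2}\Big)_{xy}(\psi_x\psi_y^T-\psi_y\psi_x^T).
\label{XY}
\end{equation}
The terms of Eq.~(\ref{H22}) containing $\Pi$ act on at most one spin. The cross terms between $X$ and $Y$ are odd in $\omega$. The spin rule then gives
\begin{align}
H_{\rm eff}&=(\text{linear in }n)+g^4\sum_{i<j}v_{ij}+O(g^5),\label{Heff}\\
v&=(V_{\rm r})_{xy}\,\rho_x\otimes\rho_y-\frac12\int\frac{d\omega}{2\pi}\,V_{xx'}V_{yy'}
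\big(X_{xy}\otimes X_{x'y'}+Y_{xy}\otimes Y_{x'y'}\big).
\label{v}
\end{align}
The integral converges. At large $\omega$ both $X$ and $Y$ are $O(\omega^{-2})$. At small $\omega$ the only singularity is $Y_{xy}\simeq[\rho_x,\rho_y]/\omega$, on which each factor of $V$ is $O(\omega^2)$. This completes limit I.

{\bf Arbitrary coupling.}
In limit II the bath becomes harmonic as $N\to\infty$, much as in the mean-field Bose gas \cite{Bose}. We give the estimates needed here. Below, $C$ denotes constants independent of $N$.

Let $0$ be the ground state of one extra component and $\mu$ its excited states, with energies $e_\mu>0$. Symmetric states of $N$ components are described by bosons $a_\mu$ with total number ${\cal N}\le N$ and energy $\sum e_\mu a_\mu^\dagger a_\mu$. In this representation
\begin{equation}
\bar q_x=\sum_\mu(q_x)_{\mu0}\Big(a_\mu^\dagger\sqrt{1-{\cal N}/N}+{\rm h.c.}\Big)
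+N^{-1/2}\sum_{\mu\nu}(q_x)_{\mu\nu}\,a_\mu^\dagger a_\nu .
\end{equation}
We set $\bar q=0$ for ${\cal N}>N$, which only adds decoupled states with energies at least of order $N$. Let $H_B^\infty$ be obtained by replacing $\bar q_x$ with $\bar q_x^\infty=\sum_\mu(q_x)_{\mu0}(a_\mu^\dagger+a_\mu)$, and let $A=1+{\cal N}+\sum b_k^\dagger b_k$.

Every term of $H_B$ is nonnegative. Moreover $\bar q_x^2\le C(1+{\cal N})$ and $b_k^\dagger b_k\le2B_k^\dagger B_k+(\gamma_k\cdot\bar q)^2/\omega_k$. Together with the same inequality with $b_k$ and $B_k$ interchanged, these give
\begin{equation}
A/C\le H_B+1\le CA .
\label{form}
\end{equation}
Next, $\|(\bar q_x-\bar q_x^\infty)(1+{\cal N})^{-1}\|\le CN^{-1/2}$, and both operators change ${\cal N}$ by at most one. Hence $\|A^{-1/2}(H_B-H_B^\infty)A^{-1}\|\le CN^{-1/2}$.

The operator $H_B^\infty$ describes oscillators with a positive definite potential and a coupling of finite rank. It therefore has a unique gapped ground state, and $A(H_B^\infty+1)^{-1}$ is bounded. The resolvent identity and Eq.~(\ref{form}) now give
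\begin{equation}
\big\|A^{1/2}\big[(H_B+1)^{-1}-(H_B^\infty+1)^{-1}\big]\big\|\le CN^{-1/2}.
\end{equation}
In particular, $H_B$ has a unique ground state and a gap that is uniform in $N$.

The up and down electrons couple to a potential $\phi$ that is linear in $\bar q$, $b_k$ and $b_k^\dagger$. It obeys $\|\phi A^{-1/2}\|\le C$ and $\|(\phi-\phi^\infty)A^{-1}\|\le CN^{-1/2}$. The residual term is also uniformly bounded by $A$. Regard $g$ and $\delta$ for the moment as independent of $N$. The series for $H_{\rm eff}$ then converges in a neighborhood of zero that is independent of $N$. At $\delta=0$, each coefficient is within $O(N^{-1/2})$ of its value for the harmonic bath.

We have shown that the orders below $g^4$ are {\em exactly} linear in $n$ at every $N$, and that the residual term is exact as well. Setting $g^2=\delta=1/N$, we thus recover Eqs.~(\ref{Heff}) and (\ref{v}), with $V$ replaced by the kernel of the harmonic bath,
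\begin{equation}
\tilde V(i\omega)=[1+V(i\omega)\Pi(i\omega)]^{-1}V(i\omega).
\label{dressed}
\end{equation}
This includes the $\pi$ plasmons of the molecule to all orders. Since $\Pi\ge0$, the matrix $\tilde V$ is positive semidefinite and has the same null space as $V$. The following results therefore hold in both limits, with $\tilde V$ understood in limit II.

{\bf Pair binding.}
Take $V_{\rm r}=0$ and write $V=V^{1/2}V^{1/2}$. Equation (\ref{v}) becomes $v=-\sum_\nu O_\nu\otimes O_\nu$, where the $O_\nu$ are {\em real} matrices and $\nu$ includes the frequency. Define
\begin{equation}
\|X\|^2=\frac12\int\frac{d\omega}{2\pi}\,V_{xx'}V_{yy'}\,{\rm tr}\,(X_{xy}^TX_{x'y'}),
\label{norm}
\end{equation}
and let $X^0=({\rm tr}X/d)\,{\bf 1}$. Cross terms between $X^0$ and $X-X^0$ in $v$ vanish by Schur's lemma. We may therefore take one of the $O_\nu$ to be $\sqrt{\alpha_0}\,{\bf 1}$, with $\alpha_0=\|X^0\|^2/d$.

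We now use Lieb's spin-reflection argument \cite{Lieb}. The operator $\sum v_{ij}$ has the form $K_\up+K_\dn-\sum_\nu\hat O_{\nu\up}\hat O_{\nu\dn}$ with $K$ real. For $n=2k+1$, choose a real ground state with $k+1$ up and $k$ down electrons. Write its Schmidt decomposition as $\sum_iw_i|i\rangle|i'\rangle$, with $w_i\ge0$. Use $\sum w_i|i\rangle|i\rangle$ and $\sum w_i|i'\rangle|i'\rangle$ as trial states for $n+1$ and $n-1$ electrons. The $K$ terms cancel, leaving
\begin{align}
U_n&\le-g^4\sum_{\nu ij}w_iw_j\big(\langle i|\hat O_\nu|j\rangle-\langle i'|\hat O_\nu|j'\rangle\big)^2+O(g^5)\nonumber\\
&\le-g^4\alpha_0+O(g^5).
\label{bound}
\end{align}

If all sites are equivalent, then
\begin{equation}
X_{xx}=2\rho_x\,\overline{\xi_m/(\xi_m^2+\omega^2)},
\label{diag}
\end{equation}
where the bar averages over orbitals. This vanishes identically only if the spectrum is symmetric about the shell. Thus {\em complete screening binds pairs at every odd filling on any molecule with equivalent sites and an asymmetric spectrum.} For the $t_{1u}$ shell the asymmetry is guaranteed by $30\neq27$. The $h_u$ and $t_{1g}$ shells of C$_{60}$ are covered for the same reason.

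For $t_{1u}$ we can give the entire spectrum. Let $Q_\mu$ be five orthonormal symmetric traceless matrices, and $\Lambda_\mu$ three orthonormal antisymmetric ones. Icosahedral symmetry requires
\begin{equation}
v=a_0\,{\bf 1}\otimes{\bf 1}+a_2\sum_\mu Q_\mu\otimes Q_\mu+a_1\sum_\mu\Lambda_\mu\otimes\Lambda_\mu .
\end{equation}
By Eq.~(\ref{v}), $a_j=r_j-\alpha_j$, where $r_j$ comes from $V_{\rm r}$ (with $r_1=0$) and
\begin{equation}
\alpha_0=\tfrac13\|X^0\|^2,\qquad\alpha_2=\tfrac15\|X-X^0\|^2,\qquad\alpha_1=\tfrac13\|Y\|^2 .
\end{equation}
The matrix (\ref{diag}) has rank one, so both $\alpha_0$ and $\alpha_2$ are strictly positive.

The $^1A_g$, $^1H_g$ and $^3T_{1g}$ pairs have energies $a_0+\frac53a_2+a_1$, $a_0+\frac16a_2-\frac12a_1$ and $a_0-\frac56a_2+\frac12a_1$. A two-body operator is fixed by its action on $n\le2$ electrons. Up to a term linear in $n$, we therefore have
\begin{equation}
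\sum_{i<j}v_{ij}=\tfrac12\big(a_0-\tfrac56a_2\big)n^2-a_2\,S(S+1)-\tfrac14(a_2+a_1)\,L(L+1),
\label{spectrum}
\end{equation}
where $S$ is the spin and $L$ the angular momentum of the shell regarded as a $p$ level. The multiplets $(S,L)$ are $(0,0)$ for $n=0,6$; $(\frac12,1)$ for $n=1,5$; $(0,0)$, $(0,2)$, $(1,1)$ for $n=2,4$; and $(\frac12,1)$, $(\frac12,2)$, $(\frac32,0)$ for $n=3$. When $a_2<0$, the even ground states are $^1A_g$, and up to $O(g^5)$
\begin{align}
U_1=U_5&=g^4\big(a_0+\tfrac53a_2+a_1\big),\label{U1}\\
U_3&=g^4\big[a_0+\max\big(\tfrac53a_2+a_1,\ \tfrac{20}3a_2\big)\big].\label{U3}
\end{align}
All three are negative if $r_0<\alpha_0$ and $r_2<\alpha_2$. They remain negative for the uniform residual $(V_{\rm r})_{xy}=\alpha_0$, which makes $a_0=0$. In that case the even energies are convex in $n$, so pairs bind but larger clusters do not.

Suppose instead that a fixed $V$ violates Eq.~(\ref{complete}). The leading coupling between spins is then $H_{11}=\hat\rho_\up\cdot V(0)\hat\rho_\dn$, up to $O(N^{-1/2})$ in limit II. By the spin rule, Eq.~(\ref{spectrum}) applies at order $g^2$, with $a_1=0$ and with $a_0,a_2\ge0$ not both zero. It gives $U_3=g^2(a_0+\frac53a_2)+O(g^3)>0$. Hence, {\em for fixed $V$ and all sufficiently small $g$, $U_3$ is negative if and only if the screening is complete.} The Hubbard model falls on the repulsive side, in agreement with Refs.~\cite{Lin,HLM}.

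The norm (\ref{norm}) cannot decrease when $V$ increases as a matrix, and $\tilde V$ increases with $V$. Lowering the plasmon frequencies therefore strengthens the attraction, as Ref.~\cite{LRCKS} anticipated. In limit II the attraction also grows monotonically with the strength of the Coulomb interaction.

{\bf C$_{60}$ in a metallic cavity.}
Following Ref.~\cite{LRCKS}, place a molecule of radius $R_{\rm b}$ in a concentric cavity of radius $R_{\rm c}$. Let the permittivity at imaginary frequency be $\epsilon$ inside and $\epsilon(1+\omega_p^2/\omega^2)$ outside. We spread each orbital over a patch of the molecular sphere, with a normalized, square integrable profile $f_x\ge0$. The patches are disjoint and related by symmetry. Unlike Ref.~\cite{LRCKS}, we thus screen the on-site and off-site terms by the same electrostatics. Matching multipoles at the wall gives, with $s=R_{\rm b}/R_{\rm c}$,
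\begin{align}
V(i\omega)&=\sum_{l\ge0}V^{(l)}\Big[1-s^{2l+1}\frac{\omega_l^2}{\omega^2+\omega_l^2}\Big],
\qquad\omega_l^2=\frac{l+1}{2l+1}\,\omega_p^2,\\
V^{(l)}_{xy}&=\frac{e^2}{\epsilon R_{\rm b}}\int\!\!\int d\Omega\,d\Omega'\,
f_x(\hat r)f_y(\hat r')\,P_l(\hat r\cdot\hat r').
\end{align}
This has the form (\ref{kernel}), and $V_{\rm hi}$ is the bare $1/r$ interaction. Every matrix element is positive, being the potential of a positive charge in a medium of positive permittivity.

As $s\to1$, the ratio $(1-s^{2l+1})/(1-s)$ increases to $2l+1$. Parseval's identity then shows that the static interaction becomes a Hubbard repulsion:
\begin{equation}
(V_{\rm lo})_{xy}=u\,\delta_{xy}+o(u),\qquad u=(1-s)\,\frac{4\pi e^2}{\epsilon R_{\rm b}}\int d\Omega\,f_x^2 .
\end{equation}
Let $g\to0$ with $u/g^2$ fixed, and treat all of $V_{\rm lo}$ as the residual. Our error bounds are uniform in $s$, and the $\alpha_j$ tend to their values at $s=1$. From ${\rm tr}\,\rho_x=1/20$ we find $g^2r_0=u/60$ and $g^2r_2=u/50$. The singlet interaction studied in Ref.~\cite{LRCKS} is therefore
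\begin{equation}
E_2({}^1A_g)+E_0-2E_1=\frac{g^2u}{20}-g^4\big(\alpha_0+\tfrac53\alpha_2+\alpha_1\big)+o(g^4).
\end{equation}
It changes sign at $u=20g^2(\alpha_0+\frac53\alpha_2+\alpha_1)$ to leading order. This point now lies {\em inside} the range in which the expansion is controlled. By Eqs.~(\ref{U1}) and (\ref{U3}), pairs bind at $n=1$, 3 and 5 whenever $u/g^2<\min(60\alpha_0,50\alpha_2)$.

Retardation is essential for this result. With the instantaneous interaction $V_{\rm lo}$ alone, $U_3=g^2u/20$ to leading order. With $V_{\rm hi}$ alone the screening is incomplete, and $U_3$ is again positive.

In conclusion, retarded metallic screening does turn the Coulomb repulsion on C$_{60}$ into an attraction. This holds for the exact low-lying energies at weak coupling, and at any coupling when the number of components is large. In both limits it requires the static repulsion within the shell to be almost completely screened. We have not obtained a numerical range for $g$. Nor have we shown that real $A_3$C$_{60}$, with two spin components, strong coupling and $s\approx0.6$--$0.8$, lies in the attractive region. The competition between the residual repulsion and the attraction in that material remains a quantitative question.

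\end{document}
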